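\documentclass[reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hypocoercivity estimates via interpolation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypoelliptic diffusions, H\"ormander chains, L\'evy operators, gradient estimates, exponential decay}

\begin{abstract}
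We give a short proof of the estimates of Porretta and Redaelli for equations in which a local or nonlocal diffusion acts on some of the variables and a Lipschitz drift carries it to the others. These are weighted Lipschitz regularization at the sharp time scale, and exponential decay of oscillations in the presence of a Lyapunov function. Both follow from one gradient bound for Gaussian noise, obtained from two elementary interpolation inequalities. No doubling of variables, reflection coupling or twisted norm is needed. Our non-degeneracy assumption is weaker than the one used in the original proof, and we show that it cannot be replaced by a pointwise condition on determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the regularization and the long-time behavior of solutions of
\begin{equation}\label{TE}
\partial_t u=\cL^Hu:=\cL u+H(t,x)\cdot Du,\qquad t>0,\ x\in\R^N,
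\end{equation}
and of the adjoint equation
\begin{equation}\label{FP}
\partial_t m=\cL^*m-\operatorname{div}(Hm),
\end{equation}
when the diffusion $\cL$ is degenerate and the drift $H$ has a cascade structure. Kinetic Fokker--Planck equations, possibly fractional, and chains of oscillators are the standard examples. Porretta and Redaelli \cite{PR} obtained sharp short-time estimates for \eqref{TE}, as well as exponential decay of the seminorms
\[
[f]_{\phi,\theta}:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{(\phi(x)+\phi(y))(|x-y|^\theta\wedge1)},\qquad\theta\in[0,1].
\]
Our purpose is to prove their theorems by a shorter and more elementary argument. We first fix the classes of operators, drifts and weights.

\begin{defn}[Diffusive operators]
Let $V\neq\{0\}$ be a subspace of $\R^N$, let $A\ge0$ be a symmetric matrix with $\operatorname{im}A\subseteq V$, and let $\nu$ be a L\'evy measure on $V$. The operator
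\[
\cL u=\operatorname{tr}(AD^2u)+\int_V\bigl(u(x+z)-u(x)-Du(x)\cdot z\mathbf 1_{|z|\le1}\bigr)\,\nu(dz)
\]
is \emph{diffusive of order $\sigma$ on $V$} if either $\sigma=2$ and $\operatorname{im}A=V$, or $\sigma\in(0,2)$ and $\nu(dz)\ge c|z|^{-\dim V-\sigma}dz$ for some $c>0$. An operator may have several orders.
\end{defn}

\begin{defn}[Chain drifts]
Write $x=(x^0,\dots,x^r)\in\R^{d_0}\times\dots\times\R^{d_r}=\R^N$. A continuous field $H=(H^0,\dots,H^r)$ on $[0,\infty)\times\R^N$ is a \emph{chain drift}, with constants $L,\gamma>0$, if it is $L$-Lipschitz in $x$ and, for $1\le i\le r$:
\begin{itemize}
\item[(H1)] $H^i$ does not depend on $x^j$ for $j<i-1$;
\item[(H2)] for each unit vector $\xi\in\R^{d_i}$ there is $a\in\R^{d_{i-1}}$, with $|a|\le1$, such that $D_{x^{i-1}}H^i(t,x)\,a\cdot\xi\ge\gamma$ for all $t$ and a.e.\ $x$.
\end{itemize}
\end{defn}

\begin{defn}[Weights]
A \emph{weight} on $[0,T]$ is a continuous function $\phi>1$ on $[0,T]\times\R^N$, of class $C^2$ for $0<t<T$, such that for some constants $C_\phi,k_0$
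\[
|D\phi|\le C_\phi\phi,\qquad(\partial_t-\cL^H)\phi\ge-k_0.
\]
A \emph{Lyapunov function} is a function $\phi>1$ in $C^2(\R^N)$ such that $|D\phi|\le C_\phi\phi$, $\phi(x)\to\infty$ as $|x|\to\infty$, and $\cL^H\phi\le-\omega\phi$ outside a fixed ball, for all $t$ and some $\omega>0$.
\end{defn}

The bound $|D\phi|\le C_\phi\phi$ is equivalent to the Harnack-type condition imposed on weights in \cite{PR}. The main result is the following; it corresponds to \cite[Theorem 1.2]{PR}.

\begin{thm}\label{thm1}
Let $\cL$ be diffusive of order $\sigma$ on $\R^{d_0}$, let $H$ be a chain drift, and set $\cS(t)=t^{1/\sigma}\operatorname{diag}(t^iI_{d_i})_{0\le i\le r}$. Let $u$ be a bounded continuous viscosity solution of \eqref{TE}, and $u_0=u(0,\cdot)$.
\begin{enumerate}
\item If $\phi$ is a weight on $[0,T]$, then for $t\in(0,T]$ and $x,y\in\R^N$
\[
|u(t,x)-u(t,y)|\le C_T\Bigl\|\frac{u_0}{\phi(0,\cdot)}\Bigr\|_\infty\bigl(\phi(t,x)+\phi(t,y)\bigr)\bigl(|\cS(t)^{-1}(x-y)|\wedge1\bigr).
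\]
\item If $\phi$ is a Lyapunov function and $\theta\in[0,1]$, then for $t>0$
\[
[u(t,\cdot)]_{\phi,\theta}\le Ke^{-\varpi t}[u_0]_{\phi,\theta}.
\]
\end{enumerate}
The constants $C_T,K,\varpi>0$ do not depend on $u$ or $t$.
\end{thm}

\begin{rmk}[Comparison with the printed hypotheses]\label{rmk}
Two points in the statement of \cite{PR} need a correction. In both cases Theorem \ref{thm1} covers everything that the proof in \cite{PR} covers.

(i) The non-degeneracy condition printed there is that $\det(D_{x^{i-1}}H^iJ_i)$ be uniformly positive for some constant matrix $J_i$. Under this condition alone both (1) and (2) can fail (Examples \ref{ex1} and \ref{ex2}). The proof in \cite{PR} uses that $D_{x^{i-1}}H^iJ_i$ is uniformly positive definite, which implies (H2) with $a=J_i\xi/\|J_i\|$. Condition (H2) also holds whenever $\det(BJ_i)\neq0$ for all $B$ in the closed convex hull $\mathcal K$ of the values of $D_{x^{i-1}}H^i$. Indeed, by compactness $|B^*\xi|\ge\gamma>0$ for $B\in\mathcal K$ and $|\xi|=1$, and one takes for $a$ the direction of the point of $\{B^*\xi:B\in\mathcal K\}$ closest to $0$.

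(ii) In \cite{PR}, $\sigma$ is the supremum of the orders of $\cL$. When the supremum is attained, this is a case of Theorem \ref{thm1}. Otherwise (1) can fail with that exponent (Example \ref{ex3}).
\end{rmk}

When only the sub-diagonal blocks of $DH$ are present, the smoothing estimate is global in time. Applied to the smallest and largest orders of $\cL$, the next statement gives \cite[Corollary 1.3]{PR}.

\begin{cor}\label{cor}
In Theorem \ref{thm1}, assume also that $D_{x^j}H^i=0$ whenever $j\ne i-1$. Then $\|D_{x^j}u(t,\cdot)\|_\infty\le K_0\|u_0\|_\infty t^{-j-1/\sigma}$ for all $t>0$, with $K_0$ independent of $u$ and $t$.
\end{cor}

The same proof handles several chains, as in \cite[Theorems 1.4 and 1.5]{PR}.

\begin{thm}\label{thm2}
Write $x=(x^{k,i})$, with $x^{k,i}\in\R^{d_{k,i}}$, $1\le k\le q$ and $0\le i\le r_k$. Let $\cL=\sum_k\cL_k$, where $\cL_k$ is diffusive of order $\sigma_k$ on a subspace $V_k\supseteq\R^{d_{k,0}}$. Assume that each $H^k=(H^{k,0},\dots,H^{k,r_k})$ depends only on $(t,x^{k,0},\dots,x^{k,r_k})$ and is a chain drift in these variables. Then (1) and (2) of Theorem \ref{thm1} hold with
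\[
\cS(t)=\bigoplus_{k=1}^q t^{1/\sigma_k}\operatorname{diag}(t^iI_{d_{k,i}})_{0\le i\le r_k}.
\]
\end{thm}

\begin{thm}\label{thm3}
In the setting of Theorem \ref{thm2}, let $\phi$ be a Lyapunov function. If $m^1,m^2$ are duality solutions of \eqref{FP} with the same total mass and $\|\phi m^i(0)\|_\TV<\infty$, then
\[
\|\phi(m^1(t)-m^2(t))\|_\TV\le Ke^{-\varpi t}\|\phi(m^1(0)-m^2(0))\|_\TV\qquad\forall\,t>0.
\]
\end{thm}

\subsection{Relation to previous literature}
The proof in \cite{PR} doubles the variables. It needs the nonlocal Ishii lemma, a local and a nonlocal coupling lemma, a regularized distance, a recursively tuned change of frame that makes the drift dissipative, and a second doubling argument for long times. Here all of this is replaced by Proposition \ref{main}, whose proof uses Gronwall's lemma and one Gaussian integration by parts on the real line. Our argument is probabilistic and relies on the linearity of \eqref{TE}. We do not reprove the abstract moving-frame criteria of \cite[Section 3]{PR}, through which the theorems above were obtained there.

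Several ingredients are borrowed. Deriving $L^p$ gradient bounds by conditioning on a subordinator is due to X.~Zhang \cite{Z}. Splitting a subordinate Brownian motion off a L\'evy noise and freezing the rest is done by F.-Y.~Wang and J.~Wang \cite{WW}. Both papers treat non-degenerate noise. Transferring only part of a derivative to the noise, and keeping a small remainder, is the idea behind the gradient estimate of Hairer and Mattingly \cite{HM06}. The contraction step in Section \ref{sec:decay} is their proof of Harris' theorem \cite{HM11}. Integrating an entropy-type gradient bound into a Harnack inequality is a device found in \cite{ATW}. Reaching commutator directions by flows and interpolation goes back to H\"ormander \cite{Ho}.

For degenerate systems with two blocks, Bismut formulas are known for Brownian noise \cite{GW,WZ} and for jump noise \cite{HZ}. They rest on a control that cancels the initial perturbation exactly. For nonlinear drifts, \cite{WZ,HZ} invert a random controllability matrix and use second derivatives of the drift. We only ever cancel a fixed fraction of the perturbation, with a deterministic vector, and this is why Lipschitz drifts and long chains cause no difficulty. Finally, (H2) is a version of the convexity assumption of Delarue and Menozzi \cite{DM}; see also \cite[Assumption (H)]{CM}. The averaging of rotations in Examples \ref{ex1} and \ref{ex2} is the phenomenon that this assumption excludes.

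\subsection{Notations}
We identify each block $\R^{d_i}$ with a coordinate subspace of $\R^N$, and write $h^i$ for the $i$-th block of a vector $h$. The norm of $L^p(\Prob)$ is $\|\cdot\|_p$, and $p'=p/(p-1)$. The segment joining $x$ and $y$ is $[x,y]$. Constants $C$ may change from line to line. Viscosity solutions are understood as in \cite{BI}.

\section{A model case: one nonlinear link}

This section explains the mechanism and is not used later. In $\R^2$, take $\cL=\frac12\partial_{x^0}^2$ and $H=(0,F(x^0))$ with $\gamma\le F'\le1$. Set $p_j(t)=\|\partial_{x^j}u(t,\cdot)\|_\infty$, and follow the underlying diffusion for a time $\tau$.

If the noise is left unchanged, an infinitesimal displacement $(-1/\tau,1)$ of the starting point becomes $(-1/\tau,1-\overline{F'})$, where $\overline{F'}\in[\gamma,1]$ is a time average. Hence
\[
p_1(t)\le(1-\gamma)\,p_1(t-\tau)+\tau^{-1}\bigl(p_0(t)+p_0(t-\tau)\bigr).
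\]
A displacement $(1,0)$ can instead be removed by tilting the Brownian path. This costs $\tau^{-1/2}$ and leaves a displacement of size at most $\tau$ in $x^1$, so
\[
p_0(t)\le\tau\,p_1(t-\tau)+\tau^{-1/2}\|u\|_\infty.
\]
Use the first inequality with $\tau=\eps t$ and the second with $\tau=\eps^2t$. For small $\eps$ the terms containing $p_1$ are absorbed by $\sup_tt^{3/2}p_1(t)$, and one finds $p_0\lesssim t^{-1/2}$ and $p_1\lesssim t^{-3/2}$. The general proof consists of these two inequalities and an induction along the chain.

\section{General setting and statement of the main estimate}

We work on the unit time interval, with a Gaussian noise running on arbitrary deterministic clocks. Let $b$ be a chain drift on $[0,1]\times\R^N$ with constants $L,\gamma$. Let $e_1,\dots,e_{d_0}$ be the coordinate vectors of $\R^{d_0}$, and let $W^1,\dots,W^{d_0}$ be independent real Brownian motions. Fix strictly increasing c\`adl\`ag functions $\ell_1,\dots,\ell_{d_0}$ on $[0,1]$ and a c\`adl\`ag path $z$ in $\R^N$, all vanishing at $0$. Consider the equation, solved path by path,
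\begin{equation}\label{gauss}
X^x_s=x+\int_0^sb(\rho,X^x_\rho)\,d\rho+Y_s,\qquad Y_s=z(s)+\sum_{n=1}^{d_0}W^n_{\ell_n(s)}e_n.
\end{equation}
For $\beta>0$ and $\tau\in(0,\frac12]$, we measure the slowness of the clocks by
\[
\Xi_{\beta,\tau}=\max_n\sup_{0<t\le1}\frac{t^\beta}{\sqrt{\ell_n(1-t+\tau t)-\ell_n(1-t)}}.
\]

\begin{prop}[Gaussian gradient bound]\label{main}
For each $\beta>0$ there are $\tau\in(0,\frac12]$ and $C$, depending only on $N,L,\gamma,\beta$, with the following property. If $\Xi_{\beta,\tau}<\infty$, $f\in C_b(\R^N)$ and $p\in(1,2]$, then $v(x)=\E f(X_1^x)$ satisfies
\begin{equation}\label{est}
|v(x)-v(y)|\le C\,\Xi_{\beta,\tau}\sqrt{p'}\,|x-y|\sup_{x'\in[x,y]}\|f(X_1^{x'})\|_p.
\end{equation}
\end{prop}

The case $p=2$ will give the short-time estimate, and the growth $\sqrt{p'}$ as $p\downarrow1$ will give the long-time one. The value of $\beta$ is unimportant, because the sharp exponents will come from scaling.

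\section{Main proofs}

\subsection{Representation and subordination: preliminary tools}
The two lemmas below are standard and do not involve (H1) or (H2). Let $Z$ be the L\'evy process generated by $\cL$. For a horizon $t>0$, set
\begin{equation}\label{sde}
X^x_s=x+\int_0^sH(t-\rho,X^x_\rho)\,d\rho+Z_s\quad(s\le t),\qquad P_tf(x)=\E f(X^x_t).
\end{equation}
It\^o's formula, localization and Fatou's lemma give, for a weight $\phi$ and $t<T$,
\begin{equation}\label{mom1}
P_t[\phi(0,\cdot)]\le\phi(t,\cdot)+k_0t.
\end{equation}
A Lyapunov function satisfies $\cL^H\phi\le-\omega\phi+k_1$ everywhere, for some $k_1>0$.\footnote{The bound $|D\phi|\le C_\phi\phi$ makes $\cL\phi$ locally bounded, so it suffices to see that $H(t,0)$ is bounded. Suppose $|H(t_n,0)|\to\infty$, with directions converging to $\xi$. As $\phi\to\infty$, there are arbitrarily distant points $x$ with $D\phi(x)\cdot\xi>0$. There $\cL^H\phi(t_n,x)\to+\infty$, a contradiction.} It is therefore a weight, and in the same way
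\begin{equation}\label{mom2}
P_t\phi\le e^{-\omega t}\phi+k_1t.
\end{equation}

\begin{lem}[Representation]\label{rep}
A bounded continuous viscosity solution of \eqref{TE} is given by $u(t,\cdot)=P_tu_0$.
\end{lem}

\begin{proof}
Fix $T,\eta>0$ and let $U=\|u\|_\infty$. Let $\chi(x)=\chi_0(\eps\log(1+|x|^2))$, where $\chi_0$ is smooth, nondecreasing, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $(1+|x|)|D\chi|+|D^2\chi|\le C\eps$, so on $[0,T]\times\R^N$
\[
|\cL^H\chi|\le C\eps+\int_{|z|>1}(1\wedge C\eps|z|)\,\nu(dz).
\]
Choose $\eps<\eta$ so that $2U|\cL^H\chi|\le\eta$. Take a mollification $f$ of $u_0$ with $|f-u_0|\le\eta$ on the ball $\{\chi<1\}$. Then take a mollification $\tilde H$ of $H$ in $x$ with $\|\tilde H-H\|_\infty(1+e^{LT}\|Df\|_\infty)\le\eta$, where $L$ is the Lipschitz constant of $H$.

Define $\tilde u(t,\cdot)=\tilde P_tf$ by \eqref{sde} with the drift $\tilde H$. Since the data are smooth, $\tilde u$ is a classical solution of the Kolmogorov equation $\partial_t\tilde u=\cL^{\tilde H}\tilde u$. Also $|\tilde u|\le U$ and $|D\tilde u|\le e^{LT}\|Df\|_\infty$. Hence
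\[
\zeta=\tilde u+2U\chi+\eta\Bigl(1+2t+\frac1{T-t}\Bigr)
\]
satisfies $(\partial_t-\cL^H)\zeta>0$. Moreover $u\le\zeta$ at $t=0$, for large $|x|$, and near $t=T$. By the definition of subsolution $u-\zeta$ has no interior maximum, so $u\le\zeta$. Letting $\eta\to0$ gives $u(t,\cdot)\le P_tu_0$. The same applies to $-u$.
\end{proof}

Conversely, $P_tu_0$ is a viscosity solution for any $u_0\in C_b$, being a bounded locally uniform limit of the functions $\tilde u$.

\begin{lem}[Subordination]\label{sub}
Let $\cL$ be diffusive of order $\sigma$ on $V$. There is a strictly increasing subordinator $\ell$ such that, for every $t>0$,
\[
(Z_{ts})_{s\ge0}\overset{\rm law}=\bigl(t^{1/\sigma}B_{\ell(s)}+\bar Z_s\bigr)_{s\ge0}.
\]
Here $B$ is a standard Brownian motion on $V$, $\bar Z$ is a L\'evy process depending on $t$, and $B,\ell,\bar Z$ are independent. For all $\lambda>0$, $\beta>1/\sigma$ and $\tau\in(0,\frac12]$,
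\begin{equation}\label{clock}
\E\exp\Bigl(\lambda\sup_{s\le1}|B_{\ell(s)}|\Bigr)<\infty,\qquad
\E\sup_{0<s\le1}\frac{s^{2\beta}}{\ell(1-s+\tau s)-\ell(1-s)}<\infty.
\end{equation}
\end{lem}

\begin{proof}
The generator of $(t^{-1/\sigma}Z_{ts})_s$ satisfies the same lower bound as $\cL$, for every $t$. If $\sigma=2$, take $\ell(s)=\eps s$. If $\sigma<2$, take $\ell$ without drift and with L\'evy measure $\eps\rho^{-1-\sigma/2}\mathbf 1_{\rho\le1}d\rho$. By the subordination formula \cite[Theorem 30.1]{S}, $B_\ell$ then has no Gaussian part and has L\'evy density
\[
\eps\int_0^1(2\pi\rho)^{-d/2}e^{-|z|^2/2\rho}\rho^{-1-\sigma/2}\,d\rho\le C\eps|z|^{-d-\sigma},\qquad d=\dim V.
\]
In both cases, for small $\eps$, subtracting the L\'evy triplet of $B_\ell$ leaves a L\'evy triplet. This gives the decomposition.

Since $\ell$ has bounded jumps, $\ell(1)$ has all exponential moments. Together with $\E\exp(\lambda\sup_{[0,\rho]}|B|)\le Ce^{C\lambda^2\rho}$, this proves the first bound. Next, $\E e^{-\lambda\ell(s)}\le e^{-cs\lambda^{\sigma/2}}$ for $\lambda\ge1$, so
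\[
\E\,\ell(s)^{-1}=\int_0^\infty\E e^{-\lambda\ell(s)}\,d\lambda\le Cs^{-2/\sigma}\qquad(s\le1).
\]
Let $\varrho=\sqrt{1-\tau}$. If $\varrho^n\le s<\varrho^{n-1}$, then $[1-s,1-s+\tau s]$ contains $[1-\varrho^n,1-\varrho^{n+1}]$. The second expectation in \eqref{clock} is thus at most $C\sum_{n\ge0}\varrho^{2\beta n-2n/\sigma}<\infty$.
\end{proof}

\subsection{Proof of the Gaussian gradient bound}

\begin{proof}[Proof of Proposition \ref{main}]
Mollifying $b$ in $x$ preserves $L$, (H1) and (H2). Under mollification of $b$ and $f$, both $\E f(X^x_1)$ and $\|f(X_1^x)\|_p$ converge locally uniformly. So we may assume that $b$ is $C^1$ in $x$ and $f\in C^1_b$.

Let $X^{s,x}$ be the solution starting from $x$ at time $s$. Fix $\eta>0$ and set
\[
v(s,x)=\E f(X_1^{s,x}),\qquad\Psi(s,x)=\eta+\|f(X_1^{s,x})\|_p,
\]
\[
M_j=\sup_{s<1,\ x\in\R^N}\frac{(1-s)^{j+\beta}|D_{x^j}v(s,x)|}{\Psi(s,x)},\qquad M=\sum_{j=0}^rM_j.
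\]
We have $M<\infty$, because $|Dv|\le e^L\|Df\|_\infty$. In Steps 1 and 2, $\tau\in(0,\frac12]$ is arbitrary, and all constants depend only on $N,L,\gamma,\beta$.

Fix $(s,x)$ and put $t=1-s$, $s'=s+\tau t$, $X=X^{s,x}$ and $\Lambda=\operatorname{diag}(t^iI_{d_i})$. The Markov property and Jensen's inequality give
\begin{equation}\label{markov}
v(s,x)=\E v(s',X_{s'}),\qquad\E\Psi(s',X_{s'})\le\Psi(s,x),\qquad\|v(s',X_{s'})\|_p\le\Psi(s,x).
\end{equation}
Since $1-s'=(1-\tau)t$, any random vector $h$ with deterministic bounds $|h^i|\le c_i$ satisfies
\begin{equation}\label{test}
t^\beta\,\bigl|\E[Dv(s',X_{s'})\cdot\Lambda h]\bigr|\le(1+C\tau)\,\Psi(s,x)\sum_ic_iM_i.
\end{equation}
In rescaled variables, the linearized equation has the matrix
\[
Q_\rho=t\Lambda^{-1}Db(s+\rho t,X_{s+\rho t})\Lambda,\qquad0\le\rho\le\tau.
\]
Its block $(i,j)$ is $t^{1+j-i}D_{x^j}b^i$. By (H1) this vanishes for $j<i-1$, so $\|Q_\rho\|\le C$.

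\smallskip
\emph{Step 1: the drift links block $j$ to block $j-1$.} We show that, for $j\ge1$,
\begin{equation}\label{I1}
M_j\le C\tau M+\frac C\tau\sum_{i<j}M_i.
\end{equation}
Let $\xi\in\R^{d_j}$ be a unit vector, take $a\in\R^{d_{j-1}}$ from (H2), and let $\kappa=\gamma/L^2$. With $\bar Q$ the average of $Q_\rho$ over $[0,\tau]$, we have $\Lambda^{-1}(D_xX_{s'})\Lambda=I+\tau\bar Q+O(\tau^2)$. This matrix sends $\xi-\frac\kappa\tau a$ to
\[
h=\xi-\frac\kappa\tau a-\kappa\bar Qa+O(\tau).
\]
The blocks of $\bar Qa$ of index greater than $j$ vanish. Its $j$-th block is an average of vectors $D_{x^{j-1}}b^ja$, so
\[
|\xi-\kappa(\bar Qa)^j|^2\le1-2\kappa\gamma+\kappa^2L^2=1-\gamma^2/L^2=:\lambda^2<1.
\]
Therefore
\[
|h^i|\le C/\tau\quad(i<j),\qquad|h^j|\le\lambda+C\tau,\qquad|h^i|\le C\tau\quad(i>j).
\]
Differentiating the first identity in \eqref{markov} gives
\[
Dv(s,x)\cdot\Lambda\xi=\frac\kappa\tau\,Dv(s,x)\cdot\Lambda a+\E[Dv(s',X_{s'})\cdot\Lambda h].
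\]
Multiply by $t^\beta/\Psi(s,x)$, apply \eqref{test}, and take the supremum over $s,x,\xi$. We obtain $M_j\le\lambda M_j+C\tau M+C\tau^{-1}\sum_{i<j}M_i$, which is \eqref{I1}.

\smallskip
\emph{Step 2: the noise controls block $0$.} We show that
\begin{equation}\label{I0}
M_0\le C\tau M+C\sqrt{p'}\,\Xi_{\beta,\tau}.
\end{equation}
Fix $n\le d_0$ and set
\[
\Delta=\ell_n(s')-\ell_n(s),\qquad G=\frac{W^n_{\ell_n(s')}-W^n_{\ell_n(s)}}{\sqrt\Delta},\qquad g(\rho)=\frac{\ell_n(s+\rho t)-\ell_n(s)}\Delta.
\]
The variable $G$ is standard normal. The Gaussian process
\[
Y_{s+\rho t}-Y_s-\sqrt\Delta\,G\,g(\rho)e_n,\qquad0\le\rho\le\tau,
\]
is uncorrelated with $G$, hence independent of it. Freezing this process, we regard $X$ as a $C^1$ function of $(x,G)$. Then $h_\rho=\Lambda^{-1}(\partial_{x_n}-\Delta^{-1/2}\partial_G)X_{s+\rho t}$ solves
\[
h_\rho=(1-g(\rho))e_n+\int_0^\rho Q_{\rho'}h_{\rho'}\,d\rho'.
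\]
As $0\le g\le1$ and $g(\tau)=1$, Gronwall's lemma gives $|h_\rho|\le C$, and then $|h_\tau|\le C\tau$. Differentiating \eqref{markov} and integrating by parts in $G$,
\[
\partial_{x_n}v(s,x)=\E[Dv(s',X_{s'})\cdot\Lambda h_\tau]+\Delta^{-1/2}\,\E[G\,v(s',X_{s'})].
\]
The last expectation is at most $\|G\|_{p'}\Psi(s,x)\le\sqrt{p'}\,\Psi(s,x)$ in absolute value. Now \eqref{I0} follows from \eqref{test} and $t^\beta\Delta^{-1/2}\le\Xi_{\beta,\tau}$.

\smallskip
\emph{Step 3: absorption.} We claim that for each $j\le r$ and $\eps>0$ there are $\tau$ and $C_\eps$, depending only on $\eps,N,L,\gamma,\beta$, such that
\[
M_0+\dots+M_j\le\eps M+C_\eps\sqrt{p'}\,\Xi_{\beta,\tau}.
\]
For $j=0$ this is \eqref{I0}. For $j\ge1$, \eqref{I1} with a small enough time step gives
\[
M_0+\dots+M_j\le\frac\eps2M+C'_\eps(M_0+\dots+M_{j-1}),
\]
and we apply the claim for $j-1$ with $\eps/(2C'_\eps)$ in place of $\eps$.

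Taking $j=r$ and $\eps=\frac12$, we find $M\le C\sqrt{p'}\,\Xi_{\beta,\tau}$. Set $s=0$, let $\eta\to0$ and integrate along $[x,y]$ to get \eqref{est}.
\end{proof}

\section{Applications to H\"ormander chains}

We prove Theorem \ref{thm2}; Theorem \ref{thm1} is a special case with $q=1$.

\subsection{Reduction to Gaussian noise}
Fix $t\in(0,T]$ and write $\cS=\cS(t)$. Applying Lemma \ref{sub} to each $\cL_k$, we may assume that in \eqref{sde}
\[
Z_{ts}=\sum_kt^{1/\sigma_k}B^k_{\ell^k(s)}+\bar Z_s,
\]
where all the processes $B^k,\ell^k,\bar Z$ are independent. Let $\cG$ be the $\sigma$-field generated by $\bar Z$, the $\ell^k$, and the components of the $B^k$ orthogonal to $\R^{d_{k,0}}$.

Group the variables by level, $x^i=(x^{k,i})_k$. Conditionally on $\cG$, the process $\cS^{-1}X_{ts}$ solves an equation of the form \eqref{gauss}. The coordinates of $x^{k,0}$ carry the clock $\ell^k$, and
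\[
b(s,x)=t\cS^{-1}H(t-ts,\cS x),\qquad D_{x^{k,j}}b^{k,i}=t^{1+j-i}D_{x^{k,j}}H^{k,i}.
\]
All other derivatives of $b$ vanish. Hence $b$ satisfies (H1), and its Lipschitz constant is bounded uniformly in $t\le T$. It also satisfies (H2) with the same $\gamma$: for a unit vector $\xi=(\xi^k)_k$, take $a=(|\xi^k|a^k)_k$, where $a^k$ corresponds to the direction of $\xi^k$.

Fix $\beta>\max_k1/\sigma_k$. Proposition \ref{main} shows that $v(x)=\E[f(X_t^x)\mid\cG]$ satisfies
\begin{equation}\label{cond}
|v(x)-v(y)|\le C\,\Xi\sqrt{p'}\,|\cS^{-1}(x-y)|\sup_{x'\in[x,y]}\E\bigl[|f(X_t^{x'})|^p\mid\cG\bigr]^{1/p}.
\end{equation}
Here $\Xi$ is a function of the clocks, and $\E\Xi^2\le C$ by \eqref{clock}. The constants depend on $T$, and on $H$ only through $L$ and $\gamma$.

\subsection{Bounded-to-Lipschitz smoothing}

\begin{proof}[Proof of (1)]
By continuity we may take $t<T$. Let $\phi_0=\phi(0,\cdot)$ and normalize so that $|u_0|\le\phi_0$. By Lemma \ref{rep} and \eqref{mom1}, $|u|\le C\phi$. This settles the case $|\cS^{-1}(x-y)|>1$.

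Suppose now $|\cS^{-1}(x-y)|\le1$, so that $|x-y|\le C$. Let $\bar X$ solve \eqref{sde} from $x$ with the noise $\bar Z_{s/t}$ in place of $Z_s$, and set $w=\sum_k\sup_{s\le1}|B^k_{\ell^k(s)}|$. Gronwall's lemma gives $|X_t^{x'}-\bar X_t|\le C(1+w)$ for $x'\in[x,y]$. Since $\log\phi_0$ is Lipschitz,
\begin{equation}\label{comp}
C^{-1}e^{-Cw}\phi_0(\bar X_t)\le\phi_0(X_t^{x'})\le Ce^{Cw}\phi_0(\bar X_t).
\end{equation}
The variable $\bar X_t$ is $\cG$-measurable and independent of the family $(B^k,\ell^k)_k$. Insert the upper bound in \eqref{cond} with $p=2$, take expectations, and use the Cauchy--Schwarz inequality:
\[
|u(t,x)-u(t,y)|\le C\,|\cS^{-1}(x-y)|\;\E\phi_0(\bar X_t)\,(\E\Xi^2)^{1/2}(\E e^{2Cw})^{1/2}.
\]
The last two factors are bounded by \eqref{clock}. The lower bound in \eqref{comp}, independence and \eqref{mom1} give
\[
\E\phi_0(\bar X_t)\,\E e^{-Cw}\le C\,\E\phi_0(X_t^x)\le C\phi(t,x).
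\]
The law of $w$ does not depend on $t$, so (1) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $b$ has Lipschitz constant $L$ for every $t>0$, so the constants in \eqref{cond} do not depend on $T$. Take $p=2$ and $f=u_0$, and then expectations.
\end{proof}

\subsection{Exponential decay of oscillations}\label{sec:decay}

\begin{proof}[Proof of (2)]
Let $P$ denote the operator $P_1$ for one of the shifted drifts $H(n+\cdot,\cdot)$, so that $u(n+1,\cdot)=Pu(n,\cdot)$ by Lemma \ref{rep}. All constants below are independent of $n$.

\smallskip
\emph{Step 1: overlap of the transition laws.} Let $f$ be continuous with $0<f\le1$, and use \eqref{cond} with $t=1$. On a $\cG$-measurable event of probability at least $\frac12$ we have $\Xi\le C$. On this event $v$ is Lipschitz, and $|Dv|\le C\sqrt{p'}\,v^{1-1/p'}$ for every $p'\ge2$. Choosing $p'=2-\log v(x)$ at the point $x$, we get $|Dv|\le Cv\sqrt{2-\log v}$. In other words, $\sqrt{2-\log v}$ is $C$-Lipschitz.

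Thus, if $|x-y|\le R$ and $v(x)\ge\frac12$, then $v(y)\ge2\delta:=e^{-(2+CR)^2}$. Whatever the value of $v(x)$, it follows that $v(x)-v(y)\le1-2\delta$. Off the event, $v(x)-v(y)\le1$. Averaging gives $Pf(x)-Pf(y)\le1-\delta$ for all such $f$. So for $|x-y|\le R$ the laws $P(x,\cdot)$ and $P(y,\cdot)$ have a coupling $(X,X')$ with $\Prob(X\ne X')\le1-\delta$.

\smallskip
\emph{Step 2: contraction, following \cite{HM11}.} By \eqref{mom2}, $P\phi\le\lambda\phi+k_1$ with $\lambda=e^{-\omega}<1$. Write $\Sigma=\phi(x)+\phi(y)$ and $\Sigma_0=4k_1/(1-\lambda)$. Choose $R$ so that $\Sigma\le\Sigma_0$ implies $|x-y|\le R$, and take $\delta$ from Step 1. With $\mu=4k_1/\delta$, the seminorm
\[
\|f\|_*=\sup_{x,y}\frac{|f(x)-f(y)|}{\mu+\phi(x)+\phi(y)}
\]
is equivalent to $[f]_{\phi,0}$. For any coupling $(X,X')$ of $P(x,\cdot)$ and $P(y,\cdot)$,
\[
|Pf(x)-Pf(y)|\le\|f\|_*\bigl(\mu\,\Prob(X\ne X')+\lambda\Sigma+2k_1\bigr).
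\]
If $\Sigma\le\Sigma_0$, the coupling of Step 1 makes the bracket at most $(1-\frac\delta2)\mu+\lambda\Sigma$. If $\Sigma>\Sigma_0$, the bracket is at most $\mu+\frac{1+\lambda}2\Sigma$. In both cases it is at most $e^{-\varpi}(\mu+\Sigma)$ for a fixed $\varpi>0$. Iterating,
\[
[u(n,\cdot)]_{\phi,0}\le Ce^{-\varpi n}[u_0]_{\phi,0}.
\]

\smallskip
\emph{Step 3: the exponent $\theta$.} Note that $[\,\cdot\,]_{\phi,0}\le[\,\cdot\,]_{\phi,\theta}\le[\,\cdot\,]_{\phi,1}$ and $|f-f(0)|\le C[f]_{\phi,0}\,\phi$. For $n\ge1$, apply (1) to $u-u(n-1,0)$ on $[n-1,n]$:
\[
[u(n,\cdot)]_{\phi,\theta}\le C[u(n-1,\cdot)]_{\phi,0}\le Ce^{-\varpi n}[u_0]_{\phi,\theta}.
\]
Finally, two solutions of \eqref{sde} with the same noise satisfy $|X^x_s-X^y_s|\le C|x-y|$ for $s\le1$. Together with \eqref{mom2}, this gives $[u(t,\cdot)]_{\phi,\theta}\le C[u(n,\cdot)]_{\phi,\theta}$ for $n\ge0$ and $t\in[n,n+1]$.
\end{proof}

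\subsection{Examples on the assumptions}
These examples justify Remark \ref{rmk} and play no role in the proofs. In the first two, $r=1$, $\cL=\frac12\Delta_{x^0}$, $H$ is globally Lipschitz in $x$, and $\det D_{x^0}H^1\equiv1$.

\begin{exa}[Failure of (1), with a smooth autonomous drift]\label{ex1}
Let $x^0=(v,v')$ and $x^1=(y,y')$ belong to $\C\times\R$. Choose a zero $\alpha$ of the Bessel function $J_0$, so that $\int_0^{2\pi}e^{i\alpha\sin s}ds=0$. Choose a smooth compactly supported $\chi$ equal to $1$ on $[0,1]$. Set
\[
H^0=0,\qquad H^1=(F(v,y'),v'),\qquad F(v,y')=v\,e^{i\alpha\chi(|v|)\sin y'}.
\]
The map $F(\cdot,y')$ rotates each circle about the origin, so it has Jacobian $1$. The average $\bar F(v)$ of $F$ over $y'$ vanishes for $|v|\le1$.

Start the process from $(0,n,y,0)$, with noise $(B,B')$. Then $y'_s=ns+\int_0^sB'$. By periodic averaging, as $n\to\infty$,
\[
y_1=y+\int_0^1F(B_s,y_s')\,ds\longrightarrow y+U,\qquad U=\int_0^1\bar F(B_s)\,ds.
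\]
If (1) held with $\phi\equiv2$, we would get $|\E f(y+U)-\E f(U)|\le C\|f\|_\infty|y|$ for all $f\in C_b(\C)$, hence for all bounded Borel $f$. But $\Prob(U=0)\ge\Prob(\sup_{s\le1}|B_s|\le1)>0$, while $\Prob(U=-y)=0$ for all but countably many $y$. Taking $f=\mathbf 1_{\{0\}}$ and $y\to0$ gives a contradiction.
\end{exa}

\begin{exa}[Failure of (2)]\label{ex2}
Let $x^0,x^1\in\C$, let $\pi_R$ be the projection onto the closed disc of radius $R$, and set
\[
H^0=-x^0,\qquad H^1=\exp(ie^t)\,x^0-x^1+\pi_R(x^1).
\]
Then $\phi=2+|x|^2$ is a Lyapunov function, as $\cL^H\phi\le2-|x|^2+2R|x|$. Start \eqref{sde} from $x_\pm=(0,\pm R/2)$. Until $X^1$ leaves the disc, $X^1_s=\pm R/2+I_s$, where
\[
I_s=\int_0^s\exp(ie^{t-\rho})X^0_\rho\,d\rho=\Theta(t-s)X_s^0-\int_0^s\Theta(t-\rho)\,dX^0_\rho,\qquad\Theta(t)=\int_t^\infty\exp(ie^s)\,ds.
\]
We have $|\Theta(t)|\le2e^{-t}$ and $X^0_s=e^{-s}\int_0^se^\rho dB_\rho$. By Doob's inequality, $\E\sup_{s\le t}|I_s|\le C$, independently of $t$ and $R$. So for large $R$, $\sup_{s\le t}|I_s|<R/4$ with probability at least $\frac34$. Take $u_0$ Lipschitz, with $|u_0|\le1$ and $u_0=\pm1$ where $|x^1\mp R/2|\le R/4$. Then $u(t,x_+)-u(t,x_-)\ge1$ for all $t$.
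\end{exa}

\begin{exa}[An order that is not attained]\label{ex3}
On $\R$, take $H=0$ and $\cL=-\sum_n2^{-n}(-\Delta)^{\sigma_n/2}$, with $\sigma_n$ strictly increasing to $1$. The supremum of the orders is $1$, and the symbol $\psi$ of $-\cL$ is $o(|\xi|)$ at infinity. For any $K>0$, the solutions $e^{-t\psi(\xi)}\sin(\xi x)$, evaluated at $t=K/\xi$, satisfy $t\|Du(t,\cdot)\|_\infty\to K$ as $\xi\to\infty$. So (1) fails with $\sigma=1$.
\end{exa}

\section{Contractivity for the Fokker--Planck equation}

We use duality solutions of \eqref{FP} as in \cite[Section 6]{PR}, and need only the following part of their definition. Let $t>0$ and $f\in C_b(\R^N)$, and let $u$ be the bounded viscosity solution of \eqref{TE} on $[0,t]$ with datum $f$ and reversed drift $H(t-s,x)$. Then $\int f\,dm(t)=\int u(t,\cdot)\,dm(0)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $m=m^1-m^2$, and take $f\in C_b$ with $|f|\le\phi$, so that $[f]_{\phi,0}\le1$. The drift $H((t-s)\vee0,x)$ satisfies our assumptions with the same constants as $H$. Hence $[u(t,\cdot)]_{\phi,0}\le Ke^{-\varpi t}$ by Theorem \ref{thm2}. The positive and negative parts $m_\pm$ of $m(0)$ have the same mass $c$, which we may assume positive. Therefore
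\[
\int f\,dm(t)=\frac1c\iint\bigl(u(t,x)-u(t,y)\bigr)\,m_+(dx)\,m_-(dy)\le Ke^{-\varpi t}\|\phi m(0)\|_\TV.
\]
Taking the supremum over $f$ concludes the proof.
\end{proof}

\end{document}
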